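\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Quotient-Convergence of Cycle Matroids: From Labels to Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz extended the normalized rank function of the cycle matroid from finite graphs to graphings. B\'erczi, Borb\'enyi, Lov\'asz and T\'oth then proved that these rank functions quotient-converge whenever a sequence of bounded-degree graphs converges in the local-global sense.

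We give a direct, one-page proof of their theorem. It uses no compactness, no auxiliary limit object, and no earlier result on graph limits. It also shows that the degree bound can be dropped, and gives an explicit estimate for the distance between quotient sets.
\end{abstract}

\section{Introduction}

The cycle matroid of a finite graph $G$ records how many connected components each set of edges creates: the rank $\rk_G(F)$ of $F\subseteq E(G)$ is $|V(G)|$ minus the number of components of $(V(G),F)$. Lov\'asz~\cite{L24} carried this over to a graphing $\Gb=(J,\mu,E)$ by setting
\begin{equation}\label{eq:rank}
\rho_\Gb(F)=1-\int_J\frac{1}{|C_F(x)|}\diff\mu(x)
\end{equation}
for Borel sets $F\subseteq E$. Here $C_F(x)$ is the vertex set of the component of $x$ in $(J,F)$, and $1/\infty=0$. He showed that $\rho_\Gb$ is submodular, and that the total rank $\rho_\Gb(E)$ is continuous under local convergence.

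To compare entire rank functions on different ground sets, B\'erczi, Borb\'enyi, Lov\'asz and T\'oth~\cite{BBLTq} introduced quotient-convergence, denoted by $\rightarrowtail$ and recalled in Section~\ref{sec:prelim}. The first main theorem of their paper~\cite{BBLT} ties this notion to sparse graph limits.

\begin{thm}[{\cite[Theorem 1.1]{BBLT}}]\label{thm:main}
Suppose that the finite graphs $G_1,G_2,\dots$ have maximum degree at most $D$ and tend to a graphing $\Gb$ in the local-global sense. Then
\[
\frac{\rk_{G_n}}{|V(G_n)|}\rightarrowtail\rho_\Gb.
\]
\end{thm}

Local convergence would not suffice~\cite[Example 3.4]{BBLT}. Subsequently, Chen, Liu, Xiao and Zhang~\cite{CLXZ} showed that quotient limits of cycle matroids of connected bounded-degree graphs are represented by graphings, and B\'erczi, Imolay and Schweitzer~\cite{BIS} developed a general theory of measurable matroids. Both papers quote Theorem~\ref{thm:main} from~\cite{BBLT}, and we know of no proof other than the original one.

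That proof combines Lov\'asz's continuity theorem with the fact that local-global convergence also controls edge colorings~\cite[Proposition 19.15]{L12}. It passes to a locally convergent subsequence of edge-colored graphs, represents their limit by an auxiliary colored graphing, and then approximates this graphing by colorings of $\Gb$.

\paragraph{A direct proof.}
We use none of these ingredients. Label the vertices so that most balls contain no repeated label. An edge coloring can then be stored at the vertices, as a table listing the color of the edge that leads to each label. Local-global convergence copies the labels and tables to the other graph, where they define an edge coloring again. The two edge colorings give nearly the same ranks, since the integrand in~\eqref{eq:rank} is determined up to $1/r$ by the $r$-ball of $x$. The labels come from the limit: we cut its vertex set into short intervals, and convergence passes the resulting labeling on to $G_n$.

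Degrees are never counted in this argument, so it proves more.

\begin{thm}\label{thm:general}
Let $\Gb_1,\Gb_2,\dots$ and $\Gb$ be graphings whose degrees are finite, but not necessarily bounded. If $\Gb_n\to\Gb$ in the local-global sense, then $\rho_{\Gb_n}\rightarrowtail\rho_\Gb$.
\end{thm}

Theorem~\ref{thm:main} is the case when the $\Gb_n$ are finite graphs of bounded degree. The results of~\cite{BBLT} on exposed points and planar duality are independent of that theorem and are not treated here.

\paragraph{Earlier ideas.}
Counting components through truncated reciprocals of their sizes goes back to Chazelle, Rubinfeld and Trevisan~\cite{CRT}. Hatami, Lov\'asz and Szegedy~\cite[Section 2]{HLS} encode edge colorings by vertex colorings, starting from a refinement in which nearby edges have different colors; their palette depends on the maximum degree. Vertex colors made of a label and a table appear in the universal edge-colored graphs of Alon and Marshall~\cite{AM}. Our contribution is to let the encoding fail on a small set, so that the labels can be taken from the limit, and to replace the compactness argument by a single inequality.

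\section{Preliminaries}\label{sec:prelim}

\subsection{Graphings and their rank functions}

A \emph{graphing} $\Gb=(J,\mu,E)$ consists of a standard Borel probability space $(J,\mu)$ and a Borel set $E\subseteq\binom J2$ of edges, such that every degree is finite and $\int_A\deg(B,x)\diff\mu(x)=\int_B\deg(A,x)\diff\mu(x)$ for all Borel $A,B\subseteq J$. Here $\deg(B,x)$ counts the neighbors of $x$ in $B$. The \emph{ball} $B(x,r)$ is the finite subgraph induced by the vertices at distance at most $r$ from $x$, rooted at $x$.

A finite graph $G$ with the uniform measure is a graphing. Each component of $(V(G),F)$ contributes $1$ to $\sum_x1/|C_F(x)|$, so $\rho_G=\rk_G/|V(G)|$.

All colorings below are Borel. We use two textbook facts~\cite[Theorems 15.6 and 18.10]{K}: a standard Borel space is isomorphic to a Borel subset of $(0,1]$, and a Borel set with countable sections has a Borel projection. The second makes sets defined by quantifying over the vertices of a ball Borel. It is already implicit in the definitions, and we apply it without comment.

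\subsection{Local-global convergence}

For a coloring $c\colon J\to[q]$, let $P_r[\Gb,c]$ be the distribution of the isomorphism type of the colored ball $B(x,r)$, where $x$ has law $\mu$. Let $Q_{q,r}(\Gb)$ be the set of these distributions as $c$ varies. We equip distributions with the total variation distance, which bounds the difference between the expectations of any $[0,1]$-valued function. Write $\delta_{q,r}(\Gb,\Hb)$ for the Hausdorff distance of $Q_{q,r}(\Gb)$ and $Q_{q,r}(\Hb)$.

Following~\cite{BR,HLS}, we say that $\Gb_n\to\Gb$ \emph{in the local-global sense} if $\delta_{q,r}(\Gb_n,\Gb)\to0$ for all $q$ and $r$. Under a degree bound there are finitely many ball types for each $q$ and $r$, so any other norm gives the same notion.

\subsection{Quotient-convergence}

Each edge coloring $f\colon E\to[k]$ gives a vector $\big(\rho_\Gb(f^{-1}(A))\big)_{A\subseteq[k]}$, and these vectors form the \emph{quotient set} $Q_k(\rho_\Gb)\subseteq\mathbb{R}^{2^k}$. Write $d_k(\Gb,\Hb)$ for the Hausdorff distance of $Q_k(\rho_\Gb)$ and $Q_k(\rho_\Hb)$ in the maximum norm. Then $\rho_{\Gb_n}\rightarrowtail\rho_\Gb$ means that $d_k(\Gb_n,\Gb)\to0$ for every $k$.

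\section{Continuity of quotient sets}

In Section~\ref{sec:compare} we bound $d_k$ for an arbitrary pair of graphings. In Section~\ref{sec:limit} we deduce Theorems~\ref{thm:main} and~\ref{thm:general}.

\subsection{Comparing two graphings}\label{sec:compare}

Fix positive integers $m$ and $r$. Given a Borel \emph{labeling} $\ell\colon J\to[m]$, call a vertex $x$ \emph{ambiguous} if two distinct vertices of $B(x,r)$ have the same label. Let $a_{m,r}(\Gb)$ be the infimum, over all such labelings, of the measure of the set of ambiguous vertices.

\begin{lem}\label{lem:compare}
For all graphings $\Gb,\Hb$ and positive integers $k,m,r$, with $q=mk^m$ we have
\[
d_k(\Gb,\Hb)\le\frac1r+\max\{a_{m,r}(\Gb),a_{m,r}(\Hb)\}+\delta_{q,r}(\Gb,\Hb).
\]
\end{lem}

\begin{proof}
\emph{Copying an edge coloring.} Regard the $q$ colors as pairs consisting of a label in $[m]$ and a table $[m]\to[k]$. On any graphing, an arbitrary vertex coloring $c(x)=(\ell(x),t_x)$ defines an edge coloring
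\[
\widehat c(xy)=\max\{t_x(\ell(y)),\,t_y(\ell(x))\}\in[k].
\]

Let $f$ be an edge $k$-coloring of $\Gb$. Take a labeling $\ell$ of $\Gb$, and let $\alpha$ be the measure of its ambiguous vertices. Put $t_x(j)=f(xy)$ if $y$ is the only neighbor of $x$ with label $j$, and put $t_x(j)=1$ if $x$ has no such neighbor or several. Let $c(x)=(\ell(x),t_x)$. Then
\begin{equation}\label{eq:decode}
\widehat c=f\quad\text{on the edges of $B(x,r-1)$, whenever $x$ is not ambiguous.}
\end{equation}
Indeed, for such an edge $yz$, all neighbors of $y$ and of $z$ lie in $B(x,r)$ and hence have distinct labels, so $t_y(\ell(z))=t_z(\ell(y))=f(yz)$.

Given $\eps>0$, choose a $q$-coloring $b$ of the vertices of $\Hb$ such that $P_r[\Hb,b]$ is within $\delta_{q,r}(\Gb,\Hb)+\eps$ of $P_r[\Gb,c]$. Our copy of $f$ on $\Hb$ is $\widehat b$.

\medskip\noindent
\emph{Comparing the ranks.} Define $\rho^r$ by formula~\eqref{eq:rank} with $\min\{|C_F(x)|,r\}$ in place of $|C_F(x)|$. Then
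\begin{equation}\label{eq:trunc}
0\le\rho-\rho^r\le 1/r
\end{equation}
on every graphing. The new integrand takes values in $[0,1]$ and depends only on the edges of $F$ in $B(x,r-1)$. To see this, grow a tree of $F$-edges from $x$ until it spans $C_F(x)$ or has $r$ vertices; this tree stays inside $B(x,r-1)$.

Now let $A\subseteq[k]$. By~\eqref{eq:decode}, the integrands for $f^{-1}(A)$ and $\widehat c^{\,-1}(A)$ agree outside a set of measure $\alpha$. The integrands for $\widehat c^{\,-1}(A)$ on $\Gb$ and for $\widehat b^{\,-1}(A)$ on $\Hb$ are given by one and the same function of the colored $r$-ball. Therefore
\begin{align*}
\big|\rho^r_\Gb(f^{-1}(A))-\rho^r_\Gb(\widehat c^{\,-1}(A))\big|&\le\alpha,\\
\big|\rho^r_\Gb(\widehat c^{\,-1}(A))-\rho^r_\Hb(\widehat b^{\,-1}(A))\big|&\le\delta_{q,r}(\Gb,\Hb)+\eps.
\end{align*}
The two truncation errors in~\eqref{eq:trunc} both lie in $[0,1/r]$, so for every $A$ we obtain
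\[
\big|\rho_\Gb(f^{-1}(A))-\rho_\Hb(\widehat b^{\,-1}(A))\big|\le\frac1r+\alpha+\delta_{q,r}(\Gb,\Hb)+\eps.
\]
Taking the infimum over $\ell$ and $\eps$ bounds the distance from any point of $Q_k(\rho_\Gb)$ to $Q_k(\rho_\Hb)$. Exchanging $\Gb$ and $\Hb$ proves the lemma.
\end{proof}

\subsection{Passing to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Fix $k,m,r$. Being ambiguous is a property of the labeled $r$-ball, so $a_{m,r}(\Gb_n)\le a_{m,r}(\Gb)+\delta_{m,r}(\Gb_n,\Gb)$. Lemma~\ref{lem:compare} and local-global convergence thus give
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}d_k(\Gb_n,\Gb)\le\frac1r+a_{m,r}(\Gb).
\end{equation}
View the vertex set of $\Gb$ as a Borel subset of $(0,1]$, and label $x$ by $\lceil mx\rceil$. Since $B(x,r)$ is finite, each fixed $x$ is unambiguous for all large $m$. By dominated convergence, $a_{m,r}(\Gb)\to0$ as $m\to\infty$. Letting first $m\to\infty$ and then $r\to\infty$ in~\eqref{eq:limsup} yields $d_k(\Gb_n,\Gb)\to0$.
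\end{proof}

\begin{rem}
Under a degree bound, the estimate can be made uniform. Kechris, Solecki and Todorcevic~\cite[Proposition 4.6]{KST} showed that a Borel graph of maximum degree at most $\Delta$ has a proper Borel coloring with $\Delta+1$ colors. If $\Gb$ has degrees at most $D$, apply this to the graph joining vertices at distance $1$ or $2$. We get a labeling with $m=D^2+1$ labels in which the neighbors of every vertex have distinct labels. Then $\widehat c=f$ on all edges, and the term $\alpha$ in the proof of Lemma~\ref{lem:compare} disappears. Hence any two graphings with degrees at most $D$ satisfy
\[
d_k(\Gb,\Hb)\le\frac1r+\delta_{q,r}(\Gb,\Hb)\qquad\text{for all $k,r\ge1$, where } q=(D^2+1)\,k^{D^2+1}.
\]
\end{rem}

\end{document}
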